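\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Ja}{\mathfrak A}
\newcommand{\Jb}{\mathfrak B}
\newcommand{\Jc}{\mathfrak C}
\newcommand{\Ji}{\mathfrak I}
\newcommand{\Jj}{\mathfrak J}
\newcommand{\Jn}{\mathfrak N}
\newcommand{\Ju}{\mathfrak U}
\newcommand{\Jy}{\mathfrak Y}
\newcommand{\hJa}{\hat{\mathfrak A}}
\newcommand{\La}{\mathfrak a}
\newcommand{\Le}{\mathfrak e}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\begin{document}

\title[The energy and the radical of a Jordan algebra]{The energy of a Jordan algebra and the dimension of its radical}
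\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodski, Kashuba and Martin proved that the energy of the moment map on the variety of complex $n$-dimensional Jordan algebras takes its minimum $1/n$ only at semisimple algebras. We prove that the energy is at least $1/(n-cr)$, where $r$ is the dimension of the radical and $c>0$ is an absolute constant. This is optimal up to the value of $c$, for all $n$ and $r$, and it shows that the Kirwan-Ness stratum of a Jordan algebra determines $r$ up to a bounded factor. Along the way we prove that every complex Jordan algebra has an ideal $\Ji$ with $\Ji\cdot\Ji^3=0$ whose dimension is at least a fixed fraction of~$r$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how much the radical of a Jordan algebra raises its energy. In~\cite{GKM}, Gorodski, Kashuba and Martin brought Geometric Invariant Theory (GIT) to the variety of Jordan algebras, and singled out the semisimple ones as those of least energy. We turn their characterization into an estimate which holds for every Jordan algebra and has the correct order of magnitude.

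\subsection{Basic setup}

All algebras are complex and finite-dimensional, and we follow the notation of~\cite{GKM}. The Jordan multiplications on $\C^n$ form an affine variety $\mathcal J_n\subset S^2(\C^{n*})\otimes\C^n$, in which the orbits of $G=GL(n,\C)$ are the isomorphism classes. We use the Hermitian products induced by the standard one on $\C^n$. For $\mu\neq0$, the \emph{moment matrix} is the Hermitian matrix $M_\mu$ such that
\[ \Tr(M_\mu A)=\langle A\cdot\mu,\mu\rangle,\qquad
A\cdot\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot), \]
for all Hermitian $A$. The \emph{moment map} and the \emph{energy} are
\[ m(\mu)=M_\mu/\|\mu\|^2,\qquad E_n(\mu)=\Tr m(\mu)^2. \]
Note that $\Tr m(\mu)=-1$. Critical points of $E_n$ are called \emph{solitons}. The negative gradient flow of $E_n$ divides $\mathcal J_n\setminus\{0\}$ into finitely many $G$-invariant strata $S_\beta$, labelled by real diagonal matrices $\beta$. For $\mu\in S_\beta$, the infimum of $E_n$ on $G\cdot\mu$ is $\|\beta\|^2$; see~\cite{kirwan,ness} and~\cite[\S6]{GKM}.

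\subsection{Main results}

By~\cite[Theorem~1.2 and Proposition~4.5]{GKM}, $E_n\geq1/n$, and an orbit contains a point of energy $1/n$ exactly when the algebra is semisimple. The model for this result is Lauret's theorem for Lie algebras~\cite{lauret}, and Zhang and Yan~\cite{ZY} proved the version for associative algebras. These results detect whether the radical vanishes, but not its size. For nilpotent Lie algebras, the size of $1/E_n$ is a Ricci pinching problem; Lauret and Will~\cite[\S3.1]{LW} record the bound $n-1$ and examples of size about~$n/4$. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. If $\mu\in\mathcal J_n\setminus\{0\}$ has radical of dimension $r\geq1$, then
\[ E_n(\mu)\geq\frac1{n-\max\{1,cr\}}. \]
One may take $c=10^{-42}$.
\end{thm}

In particular, $1/E_n\leq(1-c)n$ on nilpotent Jordan algebras. The linear dependence on $r$ is the correct one in every single isomorphism class:

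\begin{thm}\label{strata}
If $\mu\in S_\beta$ has radical of dimension $r$, then
\[ cr\leq n-\frac1{\|\beta\|^2}\leq r. \]
Further, for all $n\geq3$ and $0\leq r\leq n$ there is a soliton $\mu\in\mathcal J_n$ with radical of dimension $r$ and $n-1/E_n(\mu)\leq\frac23r+\sqrt r$.
\end{thm}

Thus, along any sequence of nontrivial Jordan algebras, $n\|\beta\|^2\to1$ if and only if $r/n\to0$. We do not determine the best constant $c$; by these theorems it lies between $10^{-42}$ and $2/3$.

Theorem~\ref{main} is derived from two results. The first is purely algebraic. We write $\Ji^3=(\Ji\Ji)\Ji$.

\begin{thm}\label{ideal}
A Jordan algebra with radical of dimension $r$ has an ideal $\Ji$ such that $\Ji\cdot\Ji^3=0$ and $\dim\Ji\geq10^{-36}r$.
\end{thm}

Every product of five elements of such an ideal vanishes. The theorem fails, for every positive constant, if one asks for $\Ji^3=0$ (subsection~\ref{cube}). It is a counterpart for Jordan algebras of the question on large abelian sections of finite $p$-groups raised by Pyber~\cite{pyber}; see also~\cite{sabatini}. The second result converts the ideal into energy.

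\begin{prop}\label{convert}
If $\mu\in\mathcal J_n\setminus\{0\}$ has an ideal $\Ji$ with $\Ji\cdot\Ji^3=0$, then $n-1/E_n(\mu)\geq10^{-6}\dim\Ji$.
\end{prop}

Several tools are adapted from elsewhere. Bounding the energy by means of filtrations is standard in GIT~\cite{kempf,ness}; optimal filtrations of associative and Lie algebras were studied by Jones~\cite{jones}. Lemma~\ref{transfer} replaces a large subspace satisfying an identity by a large ideal. It is a statement of Khukhro-Makarenko type~\cite{KM}, which we prove by Kempf's uniqueness argument, in the spirit of Derksen's $G$-stable rank~\cite{derksen}. The two lemmas of subsection~\ref{sec:thompson} imitate an argument of Thompson for finite groups~\cite{thompson} (see~\cite[Lemma~2]{sabatini}), and Lemma~\ref{generic} is a classical device~\cite{flanders}.

Two difficulties are particular to Jordan algebras. First, the inner derivations $[L_x,L_u]$, with $u$ in a small ideal, may span a large space. We overcome this by the dichotomy in Proposition~\ref{small}. Second, the square of an ideal need not be an ideal, so that the powers of $\Ji$ do not filter the algebra. For this reason the proof of Proposition~\ref{convert} uses filtrations with negative weights.

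\section{Preliminaries}

\subsection{The triple product}

Throughout, $\Ja$ is a Jordan algebra, $\hJa=\Ja\oplus\C1$ is obtained by adjoining a unit, and $\Jn$ is the radical of $\Ja$, that is, its largest nilpotent ideal. Multiplication operators act on $\hJa$. Put
\[ D_{x,y}=[L_x,L_y],\qquad V_{x,y}=L_{xy}+D_{x,y}, \]
\[ \{x,y,z\}=V_{x,y}z=(xy)z+(zy)x-(xz)y. \]
The triple product is symmetric in $x$ and $z$, and $V_{x,1}=L_x$, $V_{x,y}1=xy$. When subspaces are substituted in a multilinear expression, we mean the span of its values; thus $H^2$ is the span of the products of two elements of $H$.

Each $D_{x,y}$ is a derivation, and the following identities are standard (see~\cite[Ch.~I]{jacobson}; the last two are JP2 and JP9 in~\cite{loos}):
\begin{gather}
D_{xy,z}+D_{yz,x}+D_{zx,y}=0,\label{J1}\\
L_{(xy)z}=L_{xy}L_z+L_{xz}L_y+L_{yz}L_x-L_xL_zL_y-L_yL_zL_x,\label{J2}\\
[L_a,V_{x,y}]=V_{ax,y}-V_{x,ay},\label{J3}\\
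V_{\{x,y,x\},y}=V_{x,\{y,x,y\}},\label{J4}\\
2V_{x,y}V_{z,y}u=\{x,\{y,u,y\},z\}+\{x,\{y,z,y\},u\}.\label{J5}
\end{gather}
By~\eqref{J2} and induction, if $b$ lies in the subalgebra generated by a subspace $H$, then $L_b$ lies in the associative algebra (without unit) generated by $L_H$ and~$L_{H^2}$.

Let $\Gamma=\{\exp L_a:a\in\Ja\}$. A subspace of $\Ja$ is an ideal if and only if it is invariant under $\Gamma$. Integrating~\eqref{J3} gives
\begin{equation}\label{cov}
gV_{x,y}g^{-1}=V_{gx,g^{-1}y},\qquad g\{x,y,z\}=\{gx,g^{-1}y,gz\}\qquad(g\in\Gamma).
\end{equation}
If $\Ji$ is an ideal, then $\Ji^3=\{\Ji,\Ji,\Ji\}$, because $2(xy)z=\{x,y,z\}+\{y,x,z\}$. Hence $\Ji^3$ is an ideal, and so are the iterated cubes
\[ \Ji^{\langle0\rangle}=\Ji,\qquad \Ji^{\langle j+1\rangle}=(\Ji^{\langle j\rangle})^3. \]

\subsection{Maps of maximal rank}

\begin{lem}\label{generic}
Let $\Phi_t:X\to Y$ be linear maps depending polynomially on a vector $t$, and let $\Phi_{t_0}$ have maximal rank among them. For every $x\in\ker\Phi_{t_0}$ and every $u$, there is a holomorphic germ $x(s)$ with $x(0)=x$ and $\Phi_{t_0+su}x(s)=0$. If $\Phi_t$ is linear in $t$, then $\Phi_u(\ker\Phi_{t_0})\subset\operatorname{im}\Phi_{t_0}$ for all $u$.
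\end{lem}

\Pf Let $X'$ be a complement of $\ker\Phi_{t_0}$. For small $s$, the map $\Phi_{t_0+su}$ is injective on $X'$, so by maximality it sends $X'$ onto its whole image. Hence its kernel contains a unique point $x(s)$ of $x+X'$, which is holomorphic in $s$ by Cramer's rule. For the last assertion, differentiate at $s=0$. \EPf

\subsection{Filtrations}\label{sec:filt}

A \emph{filtration} of a vector space $X$ is a function $w:X\to\R\cup\{\infty\}$, infinite exactly at $0$, whose \emph{levels} $\{w\geq v\}$ are subspaces. A basis $(x_i)$ is \emph{adapted} to $w$ if $w(\sum\lambda_ix_i)=\min\{w(x_i):\lambda_i\neq0\}$. The numbers $w(x_i)$ are the \emph{weights} of $w$, and for a function $f$ we write
\[ \Tr f(w)=\sum_if(w(x_i)). \]
Any two filtrations have a common adapted basis, as any two flags do.

We shall consider families of filtrations $w$, or of tuples $(w_1,\dots,w_k)$ of filtrations, defined by conditions of the forms
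\begin{gather*}
w\geq0,\qquad w(T(x_1,\dots,x_k))\geq\textstyle\sum_jw(x_j),\\
T(x_1,\dots,x_k)\neq0\ \Longrightarrow\ \textstyle\sum_jw_j(x_j)\leq-1,
\end{gather*}
where $T$ runs over a set of multilinear maps with a bounded number of arguments. We call such families \emph{polyhedral}. By multilinearity, it suffices to test the conditions on the vectors of adapted bases. There they become linear inequalities on the weights, which depend only on which structure constants are nonzero. So, for each choice of bases, the admissible weight vectors form a closed convex polyhedron, and only finitely many polyhedra occur.

\begin{lem}\label{unique}
Let $a\in\R$. On a nonempty polyhedral family, the function $\sum_j\Tr(w_j-a)^2$ has exactly one point of minimum.
\end{lem}

\Pf The minimum is attained on each of the finitely many nonempty polyhedra. Given two different points of minimum, choose bases adapted to both and average the weights. The result belongs to the family and has a smaller value, by strict convexity. \EPf

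\section{Filtrations and the moment map}

A filtration $w$ of $\Ja$ is \emph{multiplicative} if $w(xy)\geq w(x)+w(y)$ for all $x$, $y$. Weights of either sign are allowed. Define
\[ \delta(\Ja)=\sup\{\Tr(2w-w^2):w\text{ is a multiplicative filtration of }\Ja\}. \]
Rescaling $w$, we see that
\begin{equation}\label{rescale}
\delta(\Ja)\geq\frac{(\Tr w)^2}{\Tr w^2}\qquad\text{if $w$ is multiplicative and $\Tr w>0$.}
\end{equation}

\begin{lem}\label{energy}
If $\Ja=(\C^n,\mu)$ and $\mu\neq0$, then $n-1/E_n(\mu)\geq\delta(\Ja)$.
\end{lem}

\Pf Let $w$ be multiplicative. Choose an orthonormal adapted basis, with weights $w_i$ and structure constants $\mu_{ij}^k$, and let $A=\mathrm{diag}(w_i)$. Then
\[ \langle A\cdot\mu,\mu\rangle=\sum_{ijk}|\mu_{ij}^k|^2(w_k-w_i-w_j)\geq0. \]
Hence $\Tr\bigl(m(\mu)(A-I)\bigr)\geq1$. The Cauchy-Schwarz inequality now gives $1/E_n(\mu)\leq\Tr(w-1)^2=n-\Tr(2w-w^2)$. \EPf

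The uniqueness in Lemma~\ref{unique} lets us pass from subspaces to ideals, in the following two ways.

\begin{lem}\label{homotope}
Let $\Ji$ be an ideal of $\Ja$, and let $w\geq0$ be a filtration of the vector space $\Ji$ such that
\[ w(\{x,y,z\})\geq w(x)+w(z)\qquad(x,z\in\Ji,\ y\in\hJa). \]
Then $\delta(\Ja)\geq\Tr(2w-w^2)$.
\end{lem}

\Pf Such filtrations form a polyhedral family, so we may assume that $w$ minimizes $\Tr(w-1)^2$. By~\eqref{cov}, the family is stable under $w\mapsto w\circ g$ for $g\in\Gamma$. Uniqueness gives $w\circ g=w$, so the levels of $w$ are ideals of $\Ja$. Extend $w$ by $0$ on $\Ja\setminus\Ji$. The extension is multiplicative: for two factors in $\Ji$ take $y=1$, and otherwise use that the levels are ideals. \EPf

Let $\Jj$ be an ideal of $\Ja$. A multilinear map $T$ from $\Jj\times\dots\times\Jj$ to a vector space will be called \emph{covariant} if there are signs $\epsilon_j=\pm1$ such that
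\[ T(x_1,\dots,x_k)=0\ \Longrightarrow\ T(g^{\epsilon_1}x_1,\dots,g^{\epsilon_k}x_k)=0\qquad(g\in\Gamma). \]

\begin{lem}\label{transfer}
Let $T$ be covariant and $k$-linear. Suppose that $T(H_1,\dots,H_k)=0$ for subspaces $H_j\subset\Jj$ whose codimensions in $\Jj$ add up to $\kappa$. Then there is an ideal $\Ji\subset\Jj$ of $\Ja$ with $\dim\Jj/\Ji\leq k^2\kappa$ and $T(\Ji,\dots,\Ji)=0$.
\end{lem}

\Pf Consider the tuples $(w_1,\dots,w_k)$ of filtrations of $\Jj$ such that $\sum w_j(x_j)\leq-1$ whenever $T(x_1,\dots,x_k)\neq0$. One of them is given by $w_j=0$ on $H_j\setminus\{0\}$ and $w_j=-1$ off $H_j$. So the tuple that minimizes $\sum\Tr w_j^2$ has $\sum\Tr w_j^2\leq\kappa$. By covariance and uniqueness, each of its members is $\Gamma$-invariant. Thus $\{w_j>-1/k\}$ is an ideal, of codimension at most $k^2\Tr w_j^2$ in $\Jj$. Let $\Ji$ be the intersection of these $k$ ideals. \EPf

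\section{Ideals annihilated by their cubes}

In this section $\Ji$ is an ideal of $\Ja$ of dimension $q>0$ with $\Ji\cdot\Ji^3=0$. We prove that
\begin{equation}\label{delta-q}
\delta(\Ja)\geq10^{-6}q.
\end{equation}
Proposition~\ref{convert} then follows from Lemma~\ref{energy}.

Below, $x$ and $z$ denote elements of $\Ji$. Since $\Ji$ and $\Ji^3$ are ideals, $V_{x,y}$ kills $\Ji^3$ for every $y\in\hJa$. It acts on $W=\Ji/\Ji^3$, and this action is zero if $y\in\Ji$. By~\eqref{J5} and polarization,
\begin{equation}\label{skew}
V_{x,y}V_{z,y'}=-V_{x,y'}V_{z,y}\quad\text{on }W\qquad(y,y'\in\hJa).
\end{equation}
Define $\xi_y:\Ji\otimes W\to W$ by $\xi_y(x\otimes u)=V_{x,y}u$. Choose $y_0\in\hJa$ such that $\xi_{y_0}$ has maximal rank $p$, and let $P\subset W$ be its image. By~\eqref{skew},
\begin{equation}\label{P}
V_{x,y}P\subset V_{x,y_0}W\subset P,\qquad V_{x,y_0}P=0.
\end{equation}

\subsection{Large rank}

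Suppose $p>10^{-5}q$, and let $\tilde P$ be the preimage of $P$ in $\Ji$. By~\eqref{P}, $\{\Ji,\hJa,\tilde P\}\subset\tilde P$. If $x\in\tilde P$, then $V_{x,y_0}z=V_{z,y_0}x\in\Ji^3$ for all $z$, so $V_{x,y_0}W=0$. Using~\eqref{P} again, we get $\{\tilde P,\hJa,\tilde P\}\subset\Ji^3$. Finally, $\{\Ji,\hJa,\Ji^3\}=0$.

Therefore Lemma~\ref{homotope} applies to the filtration equal to $0$ on $\Ji\setminus\tilde P$, to $\frac23$ on $\tilde P\setminus\Ji^3$, and to $\frac43$ on $\Ji^3\setminus\{0\}$. It gives $\delta(\Ja)\geq\frac89\dim\tilde P\geq\frac89p$, and~\eqref{delta-q} follows.

\subsection{Small rank}

Now suppose $p\leq10^{-5}q$.

\begin{lem}\label{seven}
There is an ideal $\Jb\supset\Ji$ of $\Ja$, of codimension at most $64p$, such that $L_{b_1}\cdots L_{b_j}=0$ whenever all the $b_i$ lie in $\Jb$ and at least seven of them lie in~$\Ji$.
\end{lem}

\Pf By Lemma~\ref{generic}, every $\xi_y$ maps $\ker\xi_{y_0}$ into $P$. So, for $\varphi$ in the annihilator $P^\circ\subset W^*$ of $P$, the linear map $y\mapsto\varphi\circ\xi_y$ on $\Ja$ has rank at most $p$. Choose $\varphi_0\in P^\circ$ for which the rank is maximal, and let $H_1\subset\Ja$ be the kernel. Let $y,y'\in H_1$ and $\varphi\in P^\circ$. By Lemma~\ref{generic}, $\varphi\circ\xi_y=\varphi_0\circ\xi_{a}$ for some $a\in\Ja$. Hence, on $W$,
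\[ \varphi\circ V_{x,y}V_{z,y'}=\varphi_0\circ V_{x,a}V_{z,y'}=-\varphi_0\circ V_{x,y'}V_{z,a}=0. \]
This shows that $V_{\Ji,H_1}V_{\Ji,H_1}W\subset P$.

Next choose $\theta\in\Ji\otimes P$ such that the map $\Ja\to P$, $y\mapsto\xi_y\theta$, has maximal rank, and let $H_2$ be its kernel. Let $y,y'\in H_2$ and $u\in P$. By Lemma~\ref{generic}, $V_{z,y'}u=\xi_a\theta$ for some $a\in\Ja$, whence
\[ V_{x,y}V_{z,y'}u=V_{x,y}\xi_a\theta=-V_{x,a}\xi_y\theta=0. \]

For $y_1,\dots,y_4\in\Ja$, let $T(y_1,\dots,y_4)$ be the map which sends a quadruple $(x_1,\dots,x_4)$ of elements of $\Ji$ to the operator $V_{x_1,y_1}\cdots V_{x_4,y_4}$ on $W$. Then $T$ is covariant by~\eqref{cov}, and we have shown that $T(H_2,H_2,H_1,H_1)=0$. Each $H_i$ has codimension at most $p$. Lemma~\ref{transfer} gives an ideal $\Jb$ of codimension at most $64p$ on which $T$ vanishes. Since $V_{\Ji,\Ji}W=0$, we may enlarge $\Jb$ so that it contains $\Ji$.

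Put $\mathfrak v=V_{\Ji,\Jb+\C1}$. A product $V_{x_1,y_1}\cdots V_{x_5,y_5}$ with $y_i\in\Jb\cup\{1\}$ is zero on $W$. Indeed, it is alternating in the $y_i$ by~\eqref{skew}, so it either vanishes or can be rearranged so that $y_2,\dots,y_5\in\Jb$. Also, $\mathfrak v$ maps $\hJa$ into $\Ji$ and kills $\Ji^3$. Hence any product of seven elements of $\mathfrak v$ is zero.

Now $L_\Ji\subset\mathfrak v$, and $\mathfrak vL_b\subset L_b\mathfrak v+\mathfrak v$ for $b\in\Jb$, by~\eqref{J3}. The lemma follows by moving the factors in $\mathfrak v$ to the right. \EPf

We consider formal nonassociative monomials in three kinds of letters: elements of $\Ji$, with weight $1$; elements of $\Jb$, with weight $0$; and elements of $\Ja$, with weight $-768$. The weight of a monomial is the sum of the weights of its letters. A monomial is \emph{plain} if it has no letter of the third kind. The value of a plain monomial lies in $\Jb$, and the value of a monomial of positive weight lies in $\Ji$.

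\begin{lem}
A monomial with nonzero value has weight at most $64$.
\end{lem}

\Pf First let the monomial be plain. Pass from it to the heavier of its two factors, and repeat until a letter $u$ is reached. This writes the monomial as $L_{b_1}\cdots L_{b_j}u$, where the $b_i$ are the discarded factors. By Lemma~\ref{seven}, at most six of them have positive weight. The weight drops only at those steps, and by at most a half each time. So it was at most $2^6=64$ at the start.

It follows, again by Lemma~\ref{seven}, that if $b_1,\dots,b_j$ are plain monomials with $L_{b_1}\cdots L_{b_j}\neq0$, then their total weight is at most $6\cdot64=384$.

We show by induction on the length that a monomial with nonzero value which is not plain has weight at most $-384$. Write it as $L_{b_1}\cdots L_{b_j}u$, where $j\geq0$, the $b_i$ are plain, and $u$ is either a letter of the third kind or a product of two monomials which are not plain. In both cases $u$ has weight at most $-768$, and the claim follows. \EPf

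For an integer $v$, let $F_v$ be the span of the values of the monomials of weight at least $v$. Then $F_vF_{v'}\subset F_{v+v'}$, and
\[ F_{-768}=\Ja,\qquad F_0\supset\Jb,\qquad F_1=\Ji,\qquad F_{65}=0. \]
So the $F_v$ are the levels of a multiplicative filtration $w$. It has $q$ weights in $[1,64]$ and at most $64p$ weights in $[-768,-1]$, and the other weights are zero. Since $p\leq10^{-5}q$,
\[ \Tr w\geq q-768\cdot64p\geq\tfrac12q,\qquad \Tr w^2\leq64^2q+768^2\cdot64p\leq4500q. \]
By~\eqref{rescale}, $\delta(\Ja)\geq q/18000$. This completes the proof of~\eqref{delta-q}.

\section{Large ideals in the radical}

In this section we prove Theorem~\ref{ideal}. We put $r=\dim\Jn$ and assume $r>0$.

\subsection{Two lemmas of Thompson type}\label{sec:thompson}

\begin{lem}\label{th1}
Every subspace $H_0\subset\Ja$ contains a subspace $H$ such that $\dim H_0/H\leq\dim H_0^2$ and $D_{H^2,H}=0$.
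\end{lem}

\Pf Among the subspaces $H\subset H_0$ which maximize $\dim H-\dim H^2$, take one of least dimension. Comparison with $H_0$ gives the bound on the codimension.

Let $\psi$ be a linear form on $\End\hJa$, and let $\rho$ be the rank of the pairing $\psi(D_{e,x})$ on $H^2\times H$. Its right kernel $H'$ has codimension $\rho$ in $H$. By~\eqref{J1}, $\psi(D_{xy,z})=0$ for $x,y\in H'$ and $z\in H$. So $(H')^2$ lies in the left kernel, which has codimension $\rho$ in $H^2$. Thus $H'$ is also a point of maximum, and $\rho=0$ by the choice of $H$. As $\psi$ is arbitrary, we are done. \EPf

\begin{lem}\label{th2}
Every ideal $\Jj$ of $\Ja$ contains an ideal $\Ji$ of $\Ja$ such that $\Ji\cdot\Ji^3=0$ and $\dim\Jj/\Ji\leq64\dim\Jj^3$.
\end{lem}

\Pf For subspaces $H_+,H_-\subset\Jj$, put $C_\pm=\{H_\pm,H_\mp,H_\pm\}$. Among the pairs which maximize
\[ \dim H_++\dim H_--\dim C_+-\dim C_-, \]
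take one of least total dimension. The codimensions of $H_+$ and $H_-$ in $\Jj$ add up to at most $2\dim\Jj^3$.

Let $\psi$ be a linear form on $\End\hJa$. The bilinear form $\psi(V_{a,b})$ gives a pairing on $H_+\times C_-$, of rank $\rho_+$, and a pairing on $C_+\times H_-$, of rank $\rho_-$. Let $H'_\pm\subset H_\pm$ be their kernels, which have codimension $\rho_\pm$. Linearizing~\eqref{J4}, we obtain
\begin{align*}
V_{\{x,y,x\},z}&=2V_{x,\{y,x,z\}}-V_{\{x,z,x\},y},\\
V_{z,\{y,x,y\}}&=2V_{\{x,y,z\},y}-V_{x,\{y,z,y\}}.
\end{align*}
Let $x\in H'_+$ and $y\in H'_-$. Then $\psi$ kills the right-hand side of the first line for $z\in H_-$, and that of the second line for $z\in H_+$. Hence $\{H'_\pm,H'_\mp,H'_\pm\}$ has codimension at least $\rho_\mp$ in $C_\pm$. So $(H'_+,H'_-)$ is again a point of maximum, and $\rho_\pm=0$.

We conclude that $T(x,y,z,u)=V_{\{x,y,z\},u}$ vanishes on $H_+\times H_-\times H_+\times H_-$. This map is covariant by~\eqref{cov}. Lemma~\ref{transfer}, with $k=4$ and $\kappa\leq4\dim\Jj^3$, gives an ideal $\Ji$ of the required codimension with $V_{\Ji^3,\Ji}=0$. Applying these operators to $1$, we get $\Ji^3\cdot\Ji=0$. \EPf

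\subsection{Subspaces with central squares}

\begin{lem}\label{central}
Let $H\subset\Ja$ be a subspace with $D_{H^2,H}=0$, and let $\Ju$ be an ideal of $\Ja$. There is a subspace $H'\subset H$ with $\dim H/H'\leq2\dim\Ju$ such that $b\cdot\Ju^2=0$ for every product $b$ of at least $21$ elements of $H'$.
\end{lem}

\Pf Let $\Jb$ be the subalgebra generated by $H$, and let
\[ Z=\{z\in\Jb:D_{z,\Jb}\Jb=0\} \]
be its center. It is an associative subalgebra, and the product of $\Jb$ is $Z$-bilinear. For $e,e'\in H^2$ and $x\in H$, the hypothesis gives
\[ e(e'x)=x(ee')=e'(ex). \]
So the derivation $D_{e,e'}$ kills $H$, and hence $\Jb$. Thus, on $\Jb$, the operator $L_e$ commutes with $L_H$ and $L_{H^2}$, and therefore with $L_\Jb$. This proves that $H^2\subset Z$.

A derivation $D\in D_{Z,\Jb}$ satisfies $[D,L_b]=L_{Db}=0$ on all of $\hJa$, for every $b\in\Jb$. Consequently
\[ \Le=L_Z+D_{Z,\Jb} \]
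is a Lie algebra of operators on $\hJa$ in which $[\Le,\Le]$ is central. Choose $t\in\Ju$ such that the map $X\mapsto X(t^2)$ on $\Le$ has maximal rank, and let $\Ls$ be its kernel. Writing $\Ls^j$ for the span of the compositions of $j$ elements of $\Ls$, we claim that
\begin{equation}\label{five}
\Ls^5\,\Ju^2=0.
\end{equation}

Let $u\in\Ju$. By Lemma~\ref{generic}, each $X\in\Ls$ extends to a germ $X(s)$ in $\Le$ which kills $t^2+2s\,tu+s^2u^2$. The coefficients of $s$ and $s^2$ give
\[ \Ls(tu)\subset\Le(t^2),\qquad \Ls(u^2)\subset\Le(tu)+\Le(t^2). \]
Since commutators are central, $\Ls^{j+1}\Le\subset\Le\Ls^{j+1}+\Le\Ls^j$. So if $\Ls^j$ kills a vector $v$, then $\Ls^{j+1}$ kills $\Le v$. Starting from $\Ls(t^2)=0$, we obtain in turn
\[ \Ls^2\Le(t^2)=0,\qquad\Ls^3(tu)=0,\qquad\Ls^4\Le(tu)=0,\qquad\Ls^5(u^2)=0. \]
This proves~\eqref{five}, because squares span $\Ju^2$.

Let $H'=\{x\in H:xt=xt^2=0\}$. Its codimension in $H$ is at most $2\dim\Ju$. For $x,y\in H'$ we have $D_{t^2,x}=-2D_{xt,t}=0$ by~\eqref{J1}, and so $t^2(xy)=x(t^2y)=0$. Thus $L_{H'}$ and $L_{(H')^2}$ kill $t^2$. The same is then true of $L_\Jc$, where $\Jc$ is the subalgebra generated by $H'$.

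Let $R\subset Z\cap\Jc$ be the subalgebra generated by $(H')^2$, and put $\La=L_R+D_{R,\Jc}$. Then $\La\subset\Ls$ and $[L_\Jc,\La]\subset\La$. Let $\mathcal M$ be the unital associative algebra generated by $L_\Jc$. It follows that $\mathcal R=\mathcal M\La$ is a two-sided ideal of $\mathcal M$ with $\mathcal R^5\subset\mathcal M\La^5$. By~\eqref{five}, $\mathcal R^5$ kills $\Ju^2$.

Put $\Jc_0=\Jc$ and $\Jc_{j+1}=R\,\Jc_j\subset\Jc_j$. For $b\in\Jc_{2j}$ and $z,z'\in R$, identity~\eqref{J2} reads
\[ L_{(bz)z'}=L_{bz}L_{z'}+L_{bz'}L_z+L_{zz'}L_b-L_bL_{z'}L_z-L_zL_{z'}L_b. \]
Each term has a factor in $L_{\Jc_{2j}}$ and another in $L_R$. By induction, $L_{\Jc_{2j}}\subset\mathcal R^j$. Finally, since $(H')^2$ is central, a product of $2j$ elements of $H'$ is a product of $j$ elements of $(H')^2$, and a product of $2j+1$ elements of $H'$ is such a product times an element of $H'$. So a product of at least $21$ elements of $H'$ lies in $\Jc_{10}$, and it kills $\Ju^2$. \EPf

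\subsection{Small ideals}

\begin{prop}\label{small}
Let $\varepsilon=10^{-14}$, and let $\Ju\subset\Jn$ be an ideal of $\Ja$ with $\dim\Ju\leq\varepsilon r$. Then there is an ideal $\Ji\subset\Jn$ of $\Ja$ such that $\dim\Ji\geq\varepsilon r$ and $(\Ji\cap\Ju)^{\langle4\rangle}=0$.
\end{prop}

\Pf Put $\eta=10^{-6}$. For a subspace $X\subset\Jn$, define
\[ \sigma(X)=\dim X-16\dim V_{X,\Ju}. \]

\emph{Case 1: $\sigma(X)\geq\eta r$ for some $X$.} We have
\[ \sigma(X+X')+\sigma(X\cap X')\geq\sigma(X)+\sigma(X'), \]
so there is a largest subspace $\Jj$ at which $\sigma$ is maximal. By~\eqref{cov}, $\sigma$ is $\Gamma$-invariant, and hence $\Jj$ is an ideal. From $\sigma(\Jj)\geq\eta r$ we get $\dim\Jj\geq\eta r$ and $\dim V_{\Jj,\Ju}\leq\frac1{16}\dim\Jj$.

Choose $t\in\Ju$ such that the map $x\mapsto V_{x,t}$ on $\Jj$ has maximal rank. Its kernel $H$ has codimension at most $\frac1{16}\dim\Jj$. Let $x,z\in H$ and $u\in\Ju$. By Lemma~\ref{generic}, $V_{x,u}=V_{x',t}$ for some $x'$, so
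\[ \{x,u,z\}=\{x',t,z\}=V_{z,t}x'=0. \]
Apply Lemma~\ref{transfer} to the covariant bilinear map which sends $(x,z)$ to $\{x,\cdot\,,z\}|_\Ju$. We obtain an ideal $\Ji\subset\Jj$ with $\dim\Ji\geq\frac12\dim\Jj\geq\varepsilon r$ and $\{\Ji,\Ju,\Ji\}=0$. In particular, $(\Ji\cap\Ju)^3=0$.

\emph{Case 2: $\sigma(X)<\eta r$ for all $X$.} Put $\ell=16/\eta$ and $X_0=\Jn$. For $i=1,\dots,\ell$, choose $t_i\in\Ju$ such that the map $x\mapsto V_{x,t_i}$ on $X_{i-1}$ has maximal rank, and let $X_i$ be its kernel. By Lemma~\ref{generic}, $V_{X_i,\Ju}\subset V_{X_{i-1},t_i}$. Hence
\[ \dim X_{i-1}-\dim X_i\geq\dim V_{X_i,\Ju}>\tfrac1{16}(\dim X_i-\eta r). \]
If $\dim X_\ell\geq2\eta r$, these differences would add up to more than $r$. Therefore $\dim X_\ell<2\eta r$.

Let $H_0=\{x\in\Jn:xt_1=\dots=xt_\ell=0\}$. It has codimension at most $\ell\varepsilon r$ in $\Jn$. By~\eqref{J1}, $D_{e,t_i}=0$ for $e\in H_0^2$. If $e$ also lies in $H_0$, then $V_{e,t_i}=0$ for all $i$. Thus $H_0\cap H_0^2\subset X_\ell$, and
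\[ \dim H_0^2\leq2\eta r+\ell\varepsilon r. \]
Apply Lemma~\ref{th1} to $H_0$, and then Lemma~\ref{central}. We obtain a subspace $H'$, of codimension at most $2\eta r+(2\ell+2)\varepsilon r\leq3\eta r$ in $\Jn$, such that all products of at least $21$ elements of $H'$ kill $\Ju^2$.

Let $\gamma_0(x)=x$, and let $\gamma_{j+1}=\{\gamma_j,\gamma_j,\gamma_j\}$, where the three copies have disjoint sets of variables. Then $\gamma_3$ is multilinear of degree $27$. Define
\[ T(x_1,\dots,x_{54})=\{\gamma_3(x_1,\dots,x_{27}),\,\cdot\,,\gamma_3(x_{28},\dots,x_{54})\}\big|_{\Ju^3}. \]
Since $\Ju^3$ is an ideal, $T$ is covariant by~\eqref{cov}. It vanishes on $H'$, because $\Ju^3\subset\Ju^2$ and $\{b,u,b'\}=(bu)b'+(b'u)b-(bb')u$. By Lemma~\ref{transfer}, $T$ vanishes on an ideal $\Ji\subset\Jn$ of codimension at most $54^3\cdot3\eta r<r/2$.

Put $\Jy=\Ji\cap\Ju$. The ideal $\Jy^{\langle3\rangle}$ is spanned by the values of $\gamma_3$ on $\Jy$, and it lies in $\Ju^3$. Hence $\Jy^{\langle4\rangle}=0$. \EPf

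\subsection{An ideal that meets every ideal of the radical}

Proposition~\ref{small} is useful only if $\Ji\cap\Ju$ is large. The next lemma provides an ideal for which this is automatic.

\begin{lem}\label{meets}
For every $\Lambda>1$ there is an ideal $\Ju\subset\Jn$ of $\Ja$ such that $\dim\Ju^3\leq r/\Lambda$ and
\[ \dim(\Ji\cap\Ju)\geq\frac1\Lambda\dim\Ji \]
for every ideal $\Ji\subset\Jn$ of $\Ja$.
\end{lem}

\Pf Consider the filtrations $w$ of $\Jn$ with positive weights such that
\begin{equation}\label{triple-filt}
w(ax)\geq w(x),\qquad w(\{x,y,z\})\geq w(x)+w(y)+w(z)
\end{equation}
for $a\in\Ja$ and $x,y,z\in\Jn$. There is at least one: take as $j$th level the span of the iterated triple products of at least $j$ elements of $\Jn$. These levels are ideals by~\eqref{cov}, and they vanish for large $j$ because $\Jn$ is nilpotent.

Let $h:\R\to[0,1]$ be continuous, with $h(v)=0$ for $v\leq1$ and $h(v)=1$ for $v\geq3$. For $v>0$ put
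\[ f(v)=\log v-\Lambda\int_1^v h(s)\,\frac{ds}s,\qquad\text{so that}\qquad vf'(v)=1-\Lambda h(v). \]
The function $f$ tends to $-\infty$ both at $0$ and at $\infty$. Since only finitely many polyhedra of weights occur (subsection~\ref{sec:filt}), $\Tr f(w)$ attains its maximum at some $w$ in our family.

Comparing $w$ with its positive multiples gives $\Tr h(w)=r/\Lambda$. Let $\Ju=\{w>1\}$. This is an ideal, and $\Ju^3\subset\{w\geq3\}$. Hence $\dim\Ju^3\leq\Tr h(w)=r/\Lambda$.

Now let $\Ji\subset\Jn$ be an ideal of $\Ja$. Choose a basis adapted to $w$ which contains a basis of $\Ji$. For $s\geq0$, let $w_s$ be obtained by multiplying the weights of the basis vectors in $\Ji$ by $1+s$. Then $w_s\geq w$ everywhere, and $w_s=(1+s)w$ on $\Ji$. A product with a factor in $\Ji$ lies in $\Ji$, so $w_s$ satisfies~\eqref{triple-filt} on basis vectors, and therefore belongs to the family. By maximality,
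\[ 0\geq\frac d{ds}\Big|_{s=0}\Tr f(w_s)=\dim\Ji-\Lambda\Tr h(w|_\Ji)\geq\dim\Ji-\Lambda\dim(\Ji\cap\Ju), \]
as required. \EPf

\subsection{Proof of Theorem~\ref{ideal}}

Let $q$ be the largest dimension of an ideal of $\Ja$ which is annihilated by its cube. By Lemma~\ref{th2}, every ideal $\Jj$ satisfies
\begin{equation}\label{step}
\dim\Jj\leq q+64\dim\Jj^3.
\end{equation}
Let $\varepsilon=10^{-14}$. We may assume that $q\leq\varepsilon r/2$. Let $\Ju$ be given by Lemma~\ref{meets} with $\Lambda=128/\varepsilon$. By~\eqref{step}, $\dim\Ju\leq\varepsilon r$.

Let $\Ji$ be the ideal given by Proposition~\ref{small}, and put $\Jy=\Ji\cap\Ju$. Then $\dim\Jy\geq\varepsilon r/\Lambda$ and $\Jy^{\langle4\rangle}=0$. Four applications of~\eqref{step} give
\[ \frac{\varepsilon^2r}{128}\leq\dim\Jy\leq(1+64+64^2+64^3)\,q=266305\,q. \]
As $128\cdot266305<10^8$, we conclude that $q\geq10^{-36}r$. \EPf

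\section{The energy of the strata}

\subsection{Proof of Theorem~\ref{main}}

Let $\Ja=(\C^n,\mu)$. Theorem~\ref{ideal} and~\eqref{delta-q} give
\begin{equation}\label{lower}
\delta(\Ja)\geq10^{-42}r.
\end{equation}
A Jordan algebra with nonzero radical has a nonzero ideal $\Jc$ with $\Jc^2=0$; this is shown at the end of the proof of~\cite[Proposition~4.5]{GKM}. The filtration equal to $1$ on $\Jc\setminus\{0\}$ and to $0$ off $\Jc$ is multiplicative, so $\delta(\Ja)\geq1$ as well. Now apply Lemma~\ref{energy}. \EPf

\subsection{Proof of Theorem~\ref{strata}}

Let $\Ja=(\C^n,\mu)$ with $\mu\in S_\beta$. We first check the standard fact that
\begin{equation}\label{delta-beta}
n-\|\beta\|^{-2}=\delta(\Ja).
\end{equation}
Lemma~\ref{energy}, applied along $G\cdot\mu$, gives $n-\|\beta\|^{-2}\geq\delta(\Ja)$. Conversely, write $\beta=\mathrm{diag}(\beta_i)$. By the description of the strata in~\cite[\S6]{GKM}, there is a basis of $\Ja$ in which $\beta_k-\beta_i-\beta_j\geq\|\beta\|^2$ whenever $\mu_{ij}^k\neq0$. On this basis, the weights $w_i=1+\beta_i/\|\beta\|^2$ define a multiplicative filtration with $\Tr(2w-w^2)=n-\|\beta\|^{-2}$. This proves~\eqref{delta-beta}, and the lower bound follows from~\eqref{lower}.

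For the upper bound, let $w$ be a multiplicative filtration of $\Ja$. Its weights are those of $w|_\Jn$ together with those of the induced filtration $\bar w$ of $\Ja/\Jn$, which is again multiplicative. If $\Ja/\Jn\neq0$, it is semisimple, so its orbit contains a point of energy $1/(n-r)$ by~\cite[Proposition~4.5]{GKM}. Lemma~\ref{energy} then gives $\Tr(2\bar w-\bar w^2)\leq0$. Since $2v-v^2\leq1$ for all $v$, we get $\Tr(2w-w^2)\leq r$. Hence $\delta(\Ja)\leq r$.

The solitons in the last assertion are constructed in subsection~\ref{triangular}. \EPf

\section{Examples and an open problem}

\subsection{Triangular matrices}\label{triangular}

Let $n\geq3$ and $0\leq r\leq n$. Write $r=\binom d2+r'$ with $0\leq r'\leq d-1$. Let $\mu\neq0$ be the orthogonal direct product of the following algebras:
\begin{enumerate}
\item the strictly upper triangular $d\times d$ matrices, with the product $xy+yx$ and the orthonormal basis of matrix units $e_{ij}$;
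\item the trivial algebra of dimension $r'$;
\item $n-r$ copies of $\C e$, with $\|e\|=1$ and $e^2=\sqrt{2d}\,e$.
\end{enumerate}
Its radical has dimension $r$.

By~\cite[Proposition~3.2]{GKM}, $M_\mu=\sum_i(L_{x_i}L_{x_i}^*-2L_{x_i}^*L_{x_i})$ for any orthonormal basis $(x_i)$, the operators now acting on $\C^n$. In our basis this matrix is diagonal. Its entry at $e_{ij}$ is
\[ 2(j-i-1)-2(i-1)-2(d-j)=4(j-i)-2d, \]
and its entries on the factors (2) and (3) are $0$ and $-2d$. Thus $M_\mu=2d(A-I)$, where $A$ is the derivation with eigenvalues $2(j-i)/d$, $1$ and $0$ on the three factors.

By~\cite[Proposition~1.1(a)]{GKM}, $\mu$ is a soliton. From $\Tr(M_\mu A)=0$ we get $\Tr A^2=\Tr A$, so $E_n(\mu)=\Tr M_\mu^2/(\Tr M_\mu)^2=1/(n-\Tr A)$. Therefore
\[ n-\frac1{E_n(\mu)}=\frac{d^2-1}3+r'=\frac{2r}3+\frac{r'+d-1}3\leq\frac{2r}3+\sqrt r, \]
where we used $r'\leq d-1\leq\sqrt{2r}$.

At the other extreme, if $\Jn^2=0$ then the filtration with weight $1$ on $\Jn$ and $0$ elsewhere shows that $\delta(\Ja)=r$. So the upper bound in Theorem~\ref{strata} is attained for all $r<n$.

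\subsection{Ideals with zero cube can all be small}\label{cube}

Let $Y$ and $Z$ be vector spaces of dimension $k$, let $X=\mathrm{Hom}(Y,Z)$, and let $Q:S^2X\to Y$ be a general linear map. On $\Ja=X\oplus Y\oplus Z$ define a commutative product by $xx'=Q(x,x')$ and $xy=x(y)$, all other products being zero. Every product of four elements vanishes, so $\Ja$ is a nilpotent Jordan algebra, with $r=k^2+2k$.

Let $\Ji$ be an ideal with $\Ji^3=0$, and let $X'$ be its projection to $X$, of dimension $d$. The elements of $X'$ vanish on $Y'=Q(X',X')$, so the codimension $j$ of $Y'$ in $Y$ satisfies $jk\geq d$.

For given $d$ and $j$, the pairs of subspaces $(X',Y')$ depend on at most $dk^2+jk$ parameters. The inclusion $Q(X',X')\subset Y'$ imposes $jd(d+1)/2$ independent linear conditions on $Q$. If $d\geq3k^{3/2}$ and $jk\geq d$, then $jd^2/4$ exceeds both $dk^2$ and $jk$, so a general $Q$ admits no such pair. Hence $\dim\Ji<3k^{3/2}+2k=O(r^{3/4})$. This shows that Theorem~\ref{ideal} cannot be strengthened to $\Ji^3=0$.

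\subsection{The best constant}

No attempt was made to optimize the constants above, and we do not know of any family with a smaller limit of $\delta(\Ja)/r$ than the triangular matrices.

\begin{quest}
Does Theorem~\ref{main} hold with $c=2/3$? In particular, is $E_n\geq3/n$ on nilpotent Jordan algebras?
\end{quest}

\end{document}
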